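\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\cO}{\mathcal O}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Weyl formula for real interior transmission eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The counting function of the real interior transmission eigenvalues is known to lie asymptotically between the difference and the sum of the Weyl terms of the two media. We prove that it is asymptotic to the difference for almost every value of the contrast, provided that the branching billiard has no cycles and one medium dominates on its invariant sets. The first condition is generic. The second holds in every smooth domain when the contrast is large enough. Isotropic and anisotropic media are covered, in all dimensions $d\ge2$.
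\end{abstract}

\section{Real interior transmission eigenvalues.}

Let $\cO\subset\R^d$, $d\ge2$, be a bounded domain with $C^\infty$ boundary $\Gamma$ and outward normal $\nu$. Let a real symmetric matrix $A(x)>0$ and a function $n(x)>0$ be smooth in $\overline\cO$, and let $t>0$ be a parameter, which we call the contrast. By the classical Weyl formula, the counting functions of the Dirichlet problems for $-\Delta$ and $-(tn)^{-1}\nabla A\nabla$ behave as $\alpha_1\lambda^{d/2}$ and $\alpha_2\lambda^{d/2}$, where
\[
\alpha_1=\frac{\omega_d}{(2\pi)^d}|\cO|,\qquad
\alpha_2=\frac{\omega_d}{(2\pi)^d}\int_\cO\frac{(tn)^{d/2}}{(\det A)^{1/2}}\,dx
\]
and $\omega_d$ is the volume of the unit ball. The interior transmission problem couples these two operators:
\begin{equation}\label{ite}
\begin{array}{c}
-\Delta u=\lambda u,\qquad -\nabla A\nabla v=\lambda\, tn\,v,\qquad x\in\cO,\\[2pt]
u=v,\qquad \nu\cdot\nabla u=\nu\cdot A\nabla v,\qquad x\in\Gamma.
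\end{array}
\end{equation}
Its eigenvalues (ITE) first appeared in the works of A. Kirsch \cite{Kir} and of D. Colton and P. Monk \cite{CM}; see \cite{CV} for a recent survey. The problem is not symmetric, and ITE can be complex. Only the positive ones correspond to frequencies at which a scattering experiment can be made. We denote by $N_t(\lambda)$ the number of ITE in the real interval $(1,\lambda]$, counted with geometric multiplicity. Our goal is the asymptotics of $N_t$.

Much more is known when the complex eigenvalues are counted too. E. Lakshtanov and B. Vainberg \cite{LV1} showed for parameter-elliptic problems that
\begin{equation}\label{total}
\#\{\text{ITE }\lambda_j:\ \operatorname{Re}\lambda_j\ge0,\ 0<|\lambda_j|\le\lambda\}\sim(\alpha_1+\alpha_2)\lambda^{d/2}.
\end{equation}
The same formula holds if $A=I$ and $tn\ne1$ on $\Gamma$, see \cite{Rob,PV}. Remainder estimates were obtained in \cite{PV,Vod}, and non-smooth coefficients were treated in \cite{NN}.

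Real ITE were shown to exist in \cite{PS} and to form an infinite set in \cite{CGH}. The lower bound
\begin{equation}\label{lower}
N_t(\lambda)\ge(|\alpha_2-\alpha_1|+o(1))\lambda^{d/2}
\end{equation}
is due to Lakshtanov and Vainberg \cite{LV2,LV3}. It comes from a count with signs. The sign of a simple real ITE is that of
\begin{equation}\label{sign}
\int_\cO(tn|v|^2-|u|^2)\,dx,
\end{equation}
and the sum of the signs grows as $(\alpha_2-\alpha_1)\lambda^{d/2}$. Such a count does not tell how much cancellation takes place, and both extremes allowed by (\ref{total}) and (\ref{lower}) occur. H. Pham and P. Stefanov \cite{PhS} showed by separation of variables that (\ref{lower}) is exact for a ball with $A=I$ and constant $n$. On the other hand, all ITE are real if $A=aI$ and $tn=a\ne1$, although $\alpha_1=\alpha_2$ in this case \cite{LV1}. We know of no published asymptotic formula for $N_t$ beyond such explicitly solvable problems.

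We will prove that
\begin{equation}\label{main}
N_t(\lambda)\sim|\alpha_2-\alpha_1|\,\lambda^{d/2},\qquad\lambda\to\infty,
\end{equation}
for almost every $t$, under two conditions on the branching billiard which was associated with (\ref{ite}) in \cite{LV1}. No symmetry or convexity is assumed, the boundary can be disconnected, and the medium can have trapped rays.

Throughout the paper one of the following two cases is assumed to hold. In the \emph{isotropic case}, $A\equiv I$, and (\ref{ite}) is understood in the usual way: $u,v\in L^2$, $u-v\in H^2_0$. In the \emph{elliptic case}, $u,v\in H^2$, and the Shapiro--Lopatinskii condition is satisfied:
\[
b(\zeta):=(\nu\cdot A\nu)(\zeta\cdot A\zeta)-(\nu\cdot A\zeta)^2\ne|\zeta|^2\quad\text{for all }\zeta\ne0\text{ tangent to }\Gamma.
\]
We call $t$ \emph{admissible} if the matrix $A(x)-tn(x)I$ is definite at each $x\in\Gamma$. In the isotropic case this means that $tn\ne1$ on $\Gamma$.

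\section{Weyl formula and the graph of the branching billiard.}

The two media have the Hamiltonians
\[
h_1=|\xi|,\qquad h_2=\Big(\frac{\xi\cdot A(x)\xi}{tn(x)}\Big)^{1/2}.
\]
Let $\mu_j$ be the Liouville measure on $\Sigma_j=\{x\in\overline\cO,\ h_j=1\}$, normalized by $\mu_j(\Sigma_j)=\alpha_j$. A \emph{flight} of type $j$ is a piece of a trajectory of $h_j$ in $\Sigma_j$ which begins and ends on $\Gamma$, transversally, and stays in $\cO$ in between. By restricting $\xi$ to the tangent plane, we regard the ends of a flight as points of $T^*\Gamma$. They lie in the set $B_j\subset T^*\Gamma$ of the restrictions of covectors with $h_j<1$.

The billiard map $\beta_j$ sends the beginning $\zeta$ of a flight to its end, and $\ell_j(\zeta)$ denotes the duration (optical length) of the flight. We use the following standard facts, see \cite{SV}. The maps $\beta_j^{\pm1}$ are defined almost everywhere in $B_j$ and are symplectic. Almost every point of $\Sigma_j$ either belongs to a flight or is trapped, that is, never reaches $\Gamma$ in either time direction. On the union of the flights,
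\begin{equation}\label{sant}
d\mu_j=c_d\,d\zeta\,d\ell,\qquad c_d=d^{-1}(2\pi)^{-d}.
\end{equation}

Consider the graph $\mathcal G_t$ whose vertices are the points of $B_1\cup B_2$ and whose edges are the flights of both types. Two edges are adjacent exactly when they are related by the reflection law or by Snell's law. Orientation of the edges is ignored.

\begin{assumption}\label{A1}
The vertices which lie on cycles of $\mathcal G_t$ form a set of measure zero in $T^*\Gamma$.
\end{assumption}

A measurable set $Y\subset\Sigma_1\sqcup\Sigma_2$ is called \emph{invariant} if it is a union of connected components of $\mathcal G_t$ and of trapped trajectories.

\begin{assumption}\label{A2}
There is $q>1$ such that either $\mu_2(Y)\ge q\mu_1(Y)$ for all invariant sets $Y$, or $\mu_1(Y)\ge q\mu_2(Y)$ for all invariant sets $Y$.
\end{assumption}

\begin{theorem}\label{T}
Given $\cO$, $A$ and $n$, there is a set $\mathcal N\subset(0,\infty)$ of measure zero with the following property. Let $t\notin\mathcal N$ be admissible and satisfy Assumptions \ref{A1} and \ref{A2}. Then

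1) the Weyl formula (\ref{main}) holds;

2) the ITE in $(1,\infty)$ are semisimple, and all but $o(\lambda^{d/2})$ of those in $(1,\lambda]$ have the sign (\ref{sign}) equal to the sign of $\alpha_2-\alpha_1$.
\end{theorem}

\textbf{Remark.} Whenever (\ref{total}) is valid, in particular in the isotropic case, it follows that the counting function of the non-real ITE in the right half-plane is asymptotic to $2\min(\alpha_1,\alpha_2)\lambda^{d/2}$.

\textbf{Remark.} The proof gives neither a remainder estimate nor an explicit description of $\mathcal N$, and we make no claim when one of the assumptions fails. The homogeneous ball violates Assumption \ref{A1}, since its two billiard maps commute. Thus the result of \cite{PhS} is not a particular case of the theorem.

Before proving the theorem, we show that its assumptions hold widely. Assumption \ref{A2} is obvious if $\alpha_1\ne\alpha_2$ and all invariant sets have zero or full measure. However, ergodicity is not needed.

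\begin{proposition}\label{dom}
1) For arbitrary $\cO,A,n$ there is $t_0$ such that every $t>t_0$ is admissible and satisfies Assumption \ref{A2}.

2) Let $A=I$, $n=1$, and let every point of $\Gamma$ be touched from inside by a ball of radius $r_\cO$ contained in $\cO$. Then Assumption \ref{A2} holds if
\begin{equation}\label{thr}
\max(t,t^{-1})>1+\Big(\frac{\operatorname{diam}\cO}{2r_\cO}\Big)^2 .
\end{equation}

3) Let $\cO$ be star-shaped with respect to the origin, and put $\kappa=1-x\cdot\partial_x\log h_2$. Then Assumption \ref{A2} holds if $\min_\Gamma h_1/h_2>\max_{\overline\cO}\kappa$ or $\max_\Gamma h_1/h_2<\min_{\overline\cO}\kappa$, the extrema being taken also over $\xi\neq0$. For constant $A$ and $n$ this includes every admissible $t$.
\end{proposition}

\textbf{Proof.} For large $t$ we have $B_1\subset B_2$. In the metric $nA^{-1}$, a flight of type 2 which begins in $B_1$ makes an angle $O(t^{-1/2})$ with the normal, so its length in this metric is bounded below. Hence $\ell_2\ge c\sqrt t$ on $B_1$, while $\ell_1\le\operatorname{diam}\cO$. Now 1) follows from (\ref{sant}).

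In case 2), the part of the flight inside the touching ball gives $\ell_2\ge2r_\cO\sqrt{t-1}$ on $B_1$ if $t>1$. If $t<1$, it gives $\ell_1\ge 2r_\cO\sqrt{1-t}$ on $B_2\subset B_1$, while $\ell_2\le\sqrt t\operatorname{diam}\cO$ and nothing is trapped.

In case 3), let $L_j(\zeta)$ be the length of the chord cut from the ellipsoid $\{h_j\le1\}$ by the line $\zeta+\R\nu$, and let $Y'$ be the set of vertices of an invariant set $Y$. The derivatives of $x\cdot\xi$ along the two flows are $1$ and $\kappa$. Integrate them over $Y$. The tangential parts of the boundary terms cancel because $\beta_j$ preserves $Y'\cap B_j$, and we get
\[
\mu_1(Y)=c_d\int_{Y'}(x\cdot\nu)L_1\,d\zeta,\qquad \int_Y\kappa\,d\mu_2=c_d\int_{Y'}(x\cdot\nu)L_2\,d\zeta .
\]
If $h_1/h_2\ge q'\ge1$ on $\Gamma$, then $L_2(\zeta)\ge q'L_1(\zeta/q')\ge q'L_1(\zeta)$. The inequalities are reversed if $h_1/h_2\le q'\le1$. It remains to note that $x\cdot\nu\ge0$ and that $\kappa=1$ at the origin. \qed

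Assumption \ref{A1} is generic in the following sense. Take real functions $\varphi_i\in C^\infty(\overline\cO)$ whose span is dense in $C^1(\overline\cO)$, such that $\sum\|\varphi_i\|_{C^m}$ is finite for all $m$ and small for $m=1$. Put $\varphi=\sum\epsilon_i\varphi_i$, where the $\epsilon_i$ are independent and uniformly distributed on $[-1,1]$. This random function can be made as small as we wish in $C^\infty$. For related genericity results see \cite{PSt} and the appendix to \cite{JSS}.

\begin{proposition}\label{gen}
In each of the following cases, almost surely, Assumption \ref{A1} holds for almost every admissible $t$.

1) The periodic trajectories of the ordinary billiard in $\cO$ have measure zero, and $n$ is replaced by $ne^{\varphi}$.

2) $A$ and $n$ are constant, $\cO$ is arbitrary, and $\Gamma$ is replaced by $\{x+\varphi(x)\nu(x):x\in\Gamma\}$.
\end{proposition}

\textbf{Proof.} By Fubini's theorem we may fix $t$. A walk in the graph is given by its first vertex $\zeta$ and a word $w$ in $\beta_1^{\pm1},\beta_2^{\pm1}$. There are countably many words, and each is a local symplectic map.

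We use the following observation. Let $F(\varphi,\zeta)$ be a smooth function of $\zeta$ and $w\zeta$. Its first variation in $\varphi$ is continuous on $C^1$. If this variation is not zero, then $\partial F/\partial\epsilon_i\ne0$ for some $i$. The set where $F=0$ and $\partial F/\partial\epsilon_i\ne0$ meets each line parallel to the $\epsilon_i$-axis in a countable set. Therefore the zeros of $F$ with non-zero variation have measure zero.

1) The reversal $\iota$, which changes the sign of the covector, is anti-symplectic. Hence $w$ cannot coincide with $\iota$ on a set of positive measure: their differentials would agree at a density point. So we can disregard the components which contain both a flight and its reverse. By hypothesis, we can also disregard cycles all of whose edges have type 1.

In a remaining cycle the edges of type 2 are distinct unoriented geodesic segments. They have finitely many intersections and self-intersections. Choose an interior point which they pass exactly once. Vary $\log n$ by a small non-negative bump at this point multiplied by a coordinate which vanishes on the geodesic. The geodesic receives a transversal impulse and acquires a non-zero normal Jacobi field, so its end vertex moves with non-zero velocity. The other maps in $w$ do not change near the cycle and are local diffeomorphisms. Thus the observation applies to $F=w\zeta-\zeta$.

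2) We identify the perturbed boundary with $\Gamma$. In a component with a cycle, take a shortest walk without backtracking whose first and last vertices lie over the same boundary point. Let $x_0,\dots,x_m=x_0$ be the base points of its vertices. Then $x_0,\dots,x_{m-1}$ are distinct, and $m\ge2$ since the flights are straight.

Vary the boundary near $x_{m-1}$ so that this point stays fixed and the normal turns, $\dot\nu\ne0$. The first $m-1$ flights do not change. The covectors of the last two flights satisfy $\xi'=\xi+c\nu$, and $c\ne0$ because the ellipsoids $h_1=1$ and $h_2=1$ are disjoint. Hence $\dot\xi'=c\dot\nu+\dot c\nu\ne0$. So the last flight turns, and its end moves with non-zero velocity. The observation applies to $F=x_m-x_0$. Finally, the union of the components which meet a null set is a null set. \qed

Note that 2) implies that the hypothesis of 1) holds for almost every domain. We arrive at statements which do not mention the branching billiard.

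\begin{corollary}
1) Let $A=I$, so that for $n=1$ the refractive index is the constant $t$. Perturb an arbitrary smooth domain as in Proposition \ref{gen}. Then almost surely, for almost every $t$ satisfying (\ref{thr}) in the perturbed domain $\cO$,
\[
N_t(\lambda)\sim\frac{\omega_d}{(2\pi)^d}\,|\cO|\,|t^{d/2}-1|\,\lambda^{d/2}.
\]

2) Let the periodic billiard trajectories in $\cO$ have measure zero, and let $A,n$ be arbitrary coefficients as in Section 1. Then almost surely (\ref{main}) holds for the index $tne^\varphi$ and almost every sufficiently large $t$.
\end{corollary}

The rest of the paper contains the proof of Theorem \ref{T}. We represent real ITE as the moments when the eigenvalues of a self-adjoint family cross a fixed level. Averaging along branching trajectories shows that the form (\ref{sign}) has one sign on most of a narrow spectral window of this family. This step is close to the quantum ergodicity theorem of D. Jakobson, Yu. Safarov and A. Strohmaier \cite{JSS}. It does not suffice, because eigenfunctions for different ITE are not orthogonal, and many of them could lie near one small subspace. We exclude this by means of $s$-numbers and a bound of Wegner type \cite{Weg}, which has to be proved for individual values of $t$.

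The idea of combining branching billiards with $s$-numbers was proposed, for another purpose, in \cite{LV1}. A gap in that argument was noted in \cite{PV}, and we do not rely on it. A phenomenon similar to (\ref{main}) has been observed for pseudo-Hermitian random matrices \cite{FR}.

\section{A self-adjoint family.}

Put $\theta=1/(1+t)$, and let $\Theta\subset(0,1)$ be the open set of the values of $\theta$ for which $t$ is admissible. In the space $\mathcal H=L^2(\cO)\oplus L^2(\cO,n\,dx)$ consider the operator
\[
\mathcal B(u,v)=(-\Delta u,\ n^{-1}\nabla A\nabla v)
\]
with the boundary conditions from (\ref{ite}). The two components have opposite signs, and this makes $\mathcal B$ self-adjoint. In the elliptic case this follows from Green's formula and elliptic regularity. In the isotropic case the weight plays no role, and for $n=1$ the operator is off-diagonal in the variables $u\pm v$. Its entries are the minimal and the maximal realizations of $-\Delta$, which are adjoint to each other.

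Let $P(u,v)=(0,v)$ and
\[
H_k=k^{-2}\mathcal B+P,\qquad J=P-\theta,\qquad k\ge1.
\]
For $\psi=(u,v)$, the equation $H_k\psi=\theta\psi$, or equivalently $(\mathcal B+k^2J)\psi=0$, is problem (\ref{ite}) with $\lambda=\theta k^2$. The form $\langle J\psi,\psi\rangle$ equals (\ref{sign}) times $\theta$, and $\|J\|\le1$. We fix a compact interval $\mathcal I\subset\Theta$. It suffices to prove the theorem for almost every $\theta\in\mathcal I$.

\begin{lemma}\label{apr}
On the range of the spectral projection $1_{\mathcal I}(H_k)$ we have
\[
\|\psi\|_1:=\|\psi\|+k^{-1}\|\nabla\psi\|\le C\|\psi\|.
\]
Consequently, $\tr1_{\mathcal I}(H_k)\le Ck^d$.
\end{lemma}

\textbf{Proof.} The second statement follows from the first by the min-max principle for the Neumann Laplacian. In the elliptic case the first one follows from the estimate $\|\psi\|_{H^2}\le C(\|\mathcal B\psi\|+\|\psi\|)$.

Let $A=I$ and $\|\psi\|=1$. Put $H_k^i\psi=(u_i,v_i)$ and $w_i=u_i-v_i\in H^2_0$. All these functions are bounded in $L^2$, and
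\begin{equation}\label{wi}
-k^{-2}\Delta w_i=u_{i+1}+n(v_{i+1}-v_i)=(1+n)u_{i+1}-nu_i+n(w_i-w_{i+1}).
\end{equation}
Hence $\|w_i\|_{H^2}\le Ck^2$. Applying $\Delta$ to the first equality gives $\Delta^2w_0=k^4F_0+k^2\operatorname{div}F_1$ with $F_0,F_1$ bounded in $L^2$. We solve the Dirichlet problem for $\Delta^2$ with each of these two terms separately. This gives $w_0=w'+w''$ with $\|w'\|_{H^4}\le Ck^4$ and $\|w''\|_{H^3}\le Ck^2$. Then $\|w'\|_{H^2}\le Ck^2$, and $\|w_0\|_{H^3}\le Ck^3$ by interpolation.

Put $m=n/(1+n)$ and $\mathcal S\psi=u_1-mu_0$. The second equality in (\ref{wi}) now shows that $\|\mathcal S\psi\|_1\le C\|\psi\|$ on the range of $1_{\mathcal I}(H_k)$. Admissibility implies that $m(x)\notin\mathcal I$ on $\Gamma$. Take a cutoff $\chi$ equal to one near $\Gamma$ such that $m\notin\mathcal I$ on its support. For a contour close to $\mathcal I$,
\[
\chi u_0=\frac1{2\pi i}\oint\chi\,(m-\vartheta)^{-1}\mathcal S(H_k-\vartheta)^{-1}\psi\,d\vartheta .
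\]
Thus $\|\chi u_0\|_1\le C$. Interior regularity gives the same bound for $(1-\chi)u_0$, and $v_0=u_0-w_0$. \qed

By analytic perturbation theory \cite{Kato}, the spectrum of $H_k$ in $\Theta$ is locally given by finitely many analytic branches $\theta_j(k)$ with orthonormal analytic eigenvectors $\psi_j(k)$. If $\theta_i(k)=\theta_j(k)=\theta$, then
\begin{equation}\label{HF}
\langle J\psi_i,\psi_j\rangle=\tfrac12k\,\theta_j'(k)\,\delta_{ij}.
\end{equation}
This is the usual description of the Krein signature, see \cite{KM}. The branches have countably many critical values altogether, and we exclude these $\theta$. Then the crossings of the level $\theta$ are isolated, and $J$ is non-degenerate on each eigenspace. An eigenvector which starts a Jordan chain is $J$-orthogonal to its eigenspace, so there are no such chains.

Let $N^\pm(K,\theta)$ be the number of crossings with $1<k\le K$ and $\pm\theta_j'>0$. Then
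\begin{equation}\label{sum}
N_t(\theta K^2)=N^+(K,\theta)+N^-(K,\theta)+O(1).
\end{equation}
We will use the notation
\[
X=k(H_k-\theta),\qquad U(T)=e^{-iTX},\qquad Q_s=1_{[-s,s]}(X).
\]

\section{Wave packets.}

\textbf{Paths.} Extend $A$ and $n$ smoothly to $\R^d$, positive and constant near infinity, and put $n_1=1$, $n_2=n$. The phase space has two sheets, one for each component. Its points are denoted by $z$. The symbols of $H_k$ and $J$ are
\[
p=|\xi|^2,\ \ \sigma=-\theta\ \ \text{on sheet 1};\qquad p=1-\xi\cdot A\xi/n,\ \ \sigma=1-\theta\ \ \text{on sheet 2}.
\]
The surface $p=\theta$ is $\Sigma_1\sqcup\Sigma_2$ dilated by $\sqrt\theta$ in $\xi$. The flow of $p$ runs forward along the flights of type 1 and backward along those of type 2. The covectors with energy $p$ and restriction $\zeta\in T^*\Gamma$ have $\nu\cdot\xi=\pm\rho_1$ on sheet 1 and $\nu\cdot A\xi=\pm\rho_2$ on sheet 2, where
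\begin{equation}\label{rho}
\rho_1^2=p-|\zeta|^2,\qquad\rho_2^2=(1-p)\,n\,\nu\cdot A\nu-b(\zeta).
\end{equation}

A \emph{path} $\gamma$ follows the flow of $p$. Each time it hits $\Gamma$, it continues along one of the outgoing rays with the same $\zeta$ and $p$. It is determined by its initial point $z$ and its \emph{itinerary}, the sequence of sheets it uses. We let the sheet change with probability
\begin{equation}\label{fres}
4\rho_1\rho_2/(\rho_1+\rho_2)^2
\end{equation}
if $\rho_1,\rho_2>0$, and with probability zero if one of them is imaginary. Paths for negative times are defined in the same way.

Let $z_\gamma(T)=(x_\gamma,\xi_\gamma)$ be the position at time $T$, and let $S_\gamma(T)=\int_\gamma\xi\cdot dx$ be the action. For a fixed itinerary and transversal reflections, the map $z=(x,\xi)\mapsto z_\gamma(T)$ is symplectic, and the first variation formula in $(z,T)$ reads
\begin{equation}\label{act}
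dS_\gamma=\xi_\gamma\cdot dx_\gamma-\xi\cdot dx+T\,dp .
\end{equation}
The reflections contribute nothing, since they preserve $\zeta$ and $p$.

\textbf{Coherent states.} For $z=(y,\eta)$ on sheet $j$ and a complex symmetric matrix $W$ with $\operatorname{Im}W>0$, let $G[z,W]$ be the vector whose $j$-th component is
\[
(k/\pi)^{d/4}(\det\operatorname{Im}W)^{1/4}\,n_j(x)^{-1/2}\,e^{ik(\eta\cdot(x-y)+(x-y)\cdot W(x-y)/2)}
\]
and whose other component is zero. Let $\phi_z$ be $G[z,iI]$ multiplied by a fixed cutoff function of $k^{1/4}(x-y)$ and normalized. The two vectors differ by $O(k^{-\infty})$. With $d_kz=(k/2\pi)^ddz$, we have $\int|\langle\psi,\phi_z\rangle|^2d_kz=\|\psi\|^2$ on $\R^d$. For $a$ supported over the interior of $\cO$ put
\[
\Op(a)=\int a(z)\langle\cdot,\phi_z\rangle\phi_z\,d_kz .
\]
This operator commutes with $J$, is monotone in $a$, and has norm at most $\sup|a|$. If $\phi_z$ is supported in $\cO$, differentiation gives
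\begin{equation}\label{loc}
\|(H_k-p(z))^i\phi_z\|\le C_i\,\big(k^{-1/2}(1+|\eta|^2)\big)^i,\qquad i\ge1.
\end{equation}

\textbf{Good points.} From now on $R\to\infty$ runs over the powers of two, $R/2\le k\le3R$, and
\[
\tau=(\log R)^{-2/3},\qquad M=(\log R)^{1/10},\qquad\delta=\tau^{2d+3},\qquad\varepsilon=R^{-0.48}.
\]
A quantity is \emph{tame} if it is at most $R^{o(1)}$, uniformly in all other variables. The parameters are chosen so that $\tau^{-CM/\tau}$ is tame for each $C$ and
\begin{equation}\label{summ}
\sum_RM^2\tau^2=\sum_R(\log R)^{-17/15}<\infty .
\end{equation}

Let $r(x)$ be a smooth function which is positive exactly in $\cO$ and equals the signed distance to $\Gamma$ near $\Gamma$. Take intervals $\mathcal I\Subset\mathcal I''\Subset\mathcal I'\Subset(0,1)$. Along the flow in $p^{-1}(\mathcal I')$ we have $|\ddot r|\le C_0$. For a large constant $C_1$, we call $z\in p^{-1}(\mathcal I')$ \emph{good} if

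(a) $r\ge\delta$;

(b) $r\ge C_1^2\tau^2$ or $|\dot r|\ge C_1\tau$;

(c) $|\rho_1|,|\rho_2|\ge C_1\tau$ at the first hit of $\Gamma$, if this hit occurs within time $2\tau$.

\noindent By Taylor's formula, on the unreflected ray through a good point either $r\ge\tau^2$ for all $|T|\le4\tau$, or $|\dot r|\ge\tau$ for all $|T|\le4\tau$. The second alternative also holds on the outgoing rays in (c). In particular, a path from a good point has at most one reflection in time $\tau$.

Define \emph{very good} points in the same way, with $\mathcal I''$, $2\delta$, $2C_1$, and with time $3\tau$ in (c). The hitting point depends on $z$ with derivative $O(1/\tau)$, so the $\tau^C$-neighborhood of a very good point is good for some $C$. Hence there is a function $0\le g\le1$, with Lipschitz constant $\tau^{-C}$, which equals one at very good points and is supported in good points. It does not depend on $k$ or $\theta$. Put $\Pi=\Op(g)$.

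The points of $p^{-1}(\mathcal I'')$ over $\cO$ which are not very good have volume $O(\tau^3)$. This is clear for (a) and (b). For (c) we use $dz=d\zeta\,dp\,dT$: by (\ref{rho}), the condition $|\rho_j|<2C_1\tau$ confines $p$ to an interval of length $O(\tau^2)$.

\begin{lemma}\label{bad}
$\tr\,(1-\Pi)1_{\mathcal I}(H_k)\le C\tau^3k^d$.
\end{lemma}

\textbf{Proof.} Let $\mathcal E$ be an operator of extension to $\R^d$, bounded in $L^2$ and $H^1$. Put $e(z)=\sum|\langle\mathcal E\psi_j,\phi_z\rangle|^2$, the sum being over $\theta_j\in\mathcal I$. Then $e\le C$ by Bessel's inequality, and $\int|\eta|^2e\,d_kz\le Ck^d$ by Lemma \ref{apr}. The trace is at most the integral of $(1-g)e$ over all $z$ with $y$ in the $Ck^{-1/4}$-neighborhood of $\cO$.

The region $|\eta|>\tau^{-2}$ contributes $O(\tau^4k^d)$. The region $|\eta|\le\tau^{-2}$, $r<2\delta$ contributes $O(\delta\tau^{-2d}k^d)$. In the remaining region $e=O(k^{-\infty})$ by (\ref{loc}) unless $p\in\mathcal I''$, and there we use the volume estimate. \qed

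As a first consequence we obtain the main term of the signed Weyl formula of \cite{LV3} in the form that we need.

\begin{lemma}\label{signed}
For non-critical $\theta$ in the interior of $\mathcal I$,
\[
N^+(K,\theta)-N^-(K,\theta)=(\alpha_2-\alpha_1)(\theta K^2)^{d/2}+o(K^d).
\]
\end{lemma}

\textbf{Proof.} Let $F\in C_0^\infty(\mathcal I)$. Lemma \ref{bad} and (\ref{loc}) give $\tr F(H_k)=\int F(p)\,d_kz+o(k^d)$, and the same formula over sheet 2 for $\tr PF(H_k)$. Denote $N^+-N^-$ by $\Phi$. By (\ref{HF}),
\[
\int F(\theta)\Phi(K,\theta)\,d\theta=\int_1^K\frac2k\tr\big((P-H_k)F(H_k)\big)dk
=K^d\int F(\theta)(\alpha_2-\alpha_1)\theta^{d/2}d\theta+o(K^d),
\]
where $\alpha_2$ is taken at $t=(1-\theta)/\theta$. This is the assertion in the weak sense.

Further, $|\Phi(K,\theta)-\Phi(K,\theta')|$ does not exceed the total number of eigenvalues of $H_1$ and $H_K$ in $[\theta,\theta']$. This number is at most $(C|\theta-\theta'|+o(1))K^d$. Hence the convergence is pointwise. \qed

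It remains to show that one of the functions $N^\pm$ is $o(K^d)$. We need two lemmas on the propagation of packets. The first uses an idea of R. Seeley \cite{See}. Fix $f\in C_0^\infty(-1,1)$ whose Fourier transform $\hat f(E)=\int f(T)e^{-iTE}dT$ is non-negative, and is at least one on $[-1,1]$.

\begin{lemma}\label{see}
If $p(z)\in\mathcal I'$ and $r=r(y)\ge\delta$, then, uniformly in $\theta\in\R$,
\[
\|Q_1\phi_z\|^2\le\frac{C(kr)^{-1/2}}{1+k(p(z)-\theta)^2}+O(k^{-\infty}).
\]
\end{lemma}

\textbf{Proof.} Put $\ell=c\sqrt r\le1$ with a small $c$. In the time direction in which $\dot r\ge0$ initially, the ray stays in $\{r(x)\ge r/2\}$ for time $\ell$. During this time the evolution of $\phi_z$ agrees modulo $O(k^{-\infty})$ with its evolution in $\R^d$. For the scalar product with $\phi_z$, the other time direction follows by complex conjugation. Thus
\[
\langle U(T)\phi_z,\phi_z\rangle=e^{-ikT(p(z)-\theta)}F(\sqrt k\,T)+O(k^{-\infty}),\qquad|T|\le\ell,
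\]
where $F$ is computed in $\R^d$. Each derivative $F^{(i)}(w)$ is a scalar product of two packets of width $k^{-1/2}$ whose centers are at least $c|w|k^{-1/2}$ apart. So these derivatives decay rapidly in $w$. Now use
\[
Q_1\le\hat f(\ell X)=\ell^{-1}\int f(T/\ell)U(T)\,dT,
\]
substitute $w=\sqrt k\,T$, and integrate by parts twice. \qed

With a path $\gamma$ from $z$ we associate the packet
\begin{equation}\label{beam}
G_\gamma(T)=c_\gamma(T)\,e^{ik(S_\gamma(T)-T(p(z)-\theta))}\,G[z_\gamma(T),W_\gamma(T)].
\end{equation}
Here the graph of $W_\gamma$ is the image of the graph of $iI$ under the differential of the map $z\mapsto z_\gamma(T)$. The coefficient $c_\gamma$ is constructed below. It does not depend on $k$ or $\theta$, and $|c_\gamma|^2$ is the probability of the path. Put $V=U(\tau)\Pi$.

\begin{lemma}\label{beams}
1) Let $z$ be good and $0\le l\le M/\tau$. For $T\in[0,\tau]$ outside a set of measure $\varepsilon R^{o(1)}$, which does not depend on $k$ or $\theta$,
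\[
V^lU(T)\phi_z=\sum_\gamma g_\gamma G_\gamma(l\tau+T)+O(R^{-1/2+o(1)}),\qquad g_\gamma=\prod_{i=0}^{l-1}g(z_\gamma(i\tau+T)).
\]
At most $2^{l+1}$ paths have $g_\gamma\neq0$. For these paths $r(x_\gamma)\ge\varepsilon$, and $W_\gamma$ and $(\operatorname{Im}W_\gamma)^{-1}$ are tame. Each of them, with its last ray prolonged if necessary, persists when $z$ varies in a ball of radius $R^{-1/5}$, and its end point has a tame derivative there.

2) Let $z_0\in p^{-1}(\mathcal I)$ lie over $\cO$. Suppose that the paths from $z_0$ with $|T|\le T_0+1$ have finitely many reflections altogether, all with $\rho_1\rho_2\ne0$. Then $U(T)\phi_z=\sum_\gamma G_\gamma(T)+O(k^{-1/2})$, uniformly for $z$ near $z_0$ and for $|T|\le T_0$ outside a set of measure $O(\varepsilon)$.
\end{lemma}

\textbf{Proof.} By the implicit function theorem, one step of duration at most $\tau$ from a good point is defined in a $\tau^C$-neighborhood of this point and has differential $O(\tau^{-C})$. Since $\tau^{-CM/\tau}$ is tame, the last assertion of 1) follows. Write $W_\gamma=\Lambda_2\Lambda_1^{-1}$, where $(\Lambda_1,\Lambda_2)$ is the image of $(I,iI)$ under the differential. Symplecticity gives
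\[
\Lambda_1^*\Lambda_2-\Lambda_2^*\Lambda_1=2iI,\qquad\operatorname{Im}W_\gamma=(\Lambda_1\Lambda_1^*)^{-1}.
\]
Hence $\Lambda_1^{-1}$, $W_\gamma$ and $(\operatorname{Im}W_\gamma)^{-1}$ are tame.

Consider one step, starting from $G[z',W]$ with a good point $z'$ and tame $W$, $(\operatorname{Im}W)^{-1}$. We use the construction of Gaussian beams \cite{Ral} and keep track of the constants. A beam has the form $k^{d/4}e^{ik\Psi}\sum k^{-i}a_i$, where $\Psi$ and the finitely many $a_i$ are polynomials in $x-x(T)$ of a fixed large degree. The Hessian of $\Psi$ is transported by the linearized flow. The other coefficients successively solve linear differential equations whose right sides are polynomials in the preceding coefficients. Up to bounded factors, the fundamental solutions of these equations are tensor powers of $\Lambda_1^{-1}$, multiplied by $(\det\Lambda_1)^{-1/2}$ for the amplitudes. So all coefficients are tame, and the norm of the leading term is conserved.

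If the ray hits $\Gamma$ within time $2\tau$, we add one wave on each sheet. Their phases have the same Taylor polynomial on $\Gamma\times\R_T$ at the hitting point as the incident phase. By transversality, its imaginary part has a positive Hessian with a tame inverse. The normal derivatives are found from the eikonal equations. If $\rho_j$ is real, we take the outgoing root and continue the wave as a beam. Equality of the phases on $\Gamma\times\R_T$ means that its Hessian is the one given by the differential of the path. If $\rho_j$ is imaginary, we take the root which decays into $\cO$ and keep the Taylor polynomial in $(x,T)$.

The amplitudes are determined by the two boundary conditions. For incidence from sheet $j$ with amplitude one, the leading amplitudes are
\[
\frac{\rho_j-\rho_{j'}}{\rho_1+\rho_2}\ \text{ on sheet }j,\qquad \frac{2\rho_j}{\rho_1+\rho_2}\ \text{ on the other sheet }j'.
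\]
The higher coefficients follow from an algebraic recursion in which the only small divisors are $\rho_1$, $\rho_2$ and $\rho_1+\rho_2$. Their moduli are at least $\tau$, so these coefficients are tame too. To leading order, the squared norm of a beam equals its flux through $\Gamma\times\R_T$. This flux is a common factor times $\rho_j|\text{amplitude}|^2$, which gives (\ref{fres}).

Cut off each wave at a distance $R^{-o(1)}$ from its center, within which the lowest-order part of $\operatorname{Im}\Psi$ dominates. If the degrees are large enough, the equation and the boundary conditions hold up to $O(k^{-10})$ in $C^4$. A correction of the same order in $C^2$ makes the boundary conditions exact. By Duhamel's formula the result approximates $U(T)G[z',W]$.

Passing to the leading terms (\ref{beam}) costs $R^{-1/2+o(1)}$. If all the paths end in $r\ge\varepsilon$, the decaying wave and the beams centered outside $\cO$ are $O(k^{-\infty})$. Otherwise all the waves are concentrated in $r<\delta/2$. They are then annihilated by $\Pi$ up to $O(k^{-\infty})$, and $g$ vanishes at the end points. The Lipschitz bound for $g$ gives
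\[
\Pi G[z',W]=g(z')G[z',W]+O(R^{-1/2+o(1)}).
\]

We now iterate. Each step starts again from pure Gaussians, the operator $V$ is a contraction, and the number of packets is tame. So the total error is $R^{-1/2+o(1)}$. In the last step we discard the values of $T$ for which some path ends in $r<\varepsilon$. Since $|\dot r|\ge\tau$ there, they have measure $O(\varepsilon/\tau)$ for each itinerary. This proves 1). Statement 2) is the same construction with constants independent of $R$. \qed

\section{Eigenvalues of $H_k$ in short intervals.}

Neither of the Assumptions \ref{A1}, \ref{A2} is used in this section. Fix $0\le\chi_0\in C_0^\infty(1/2,3)$ equal to one on $[1,2]$, and put
\[
[F]_R=R^{-d}\int\chi_0(k/R)F(k)\,dk .
\]

\begin{proposition}\label{weg}
For almost every $\theta\in\mathcal I$ we have $[\tr\,(1-\Pi)Q_1]_R\to0$ and
\begin{equation}\label{log}
\limsup_{R\to\infty}\int_0^s[\tr Q_{s'}]_R\,\frac{ds'}{s'}\le Cs\qquad\text{for all }0<s\le1 .
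\end{equation}
\end{proposition}

\textbf{Proof.} Let $\theta$ range over a compact interval in the interior of $\mathcal I$. An eigenvalue of $H_k$ is counted in $Q_s$ for a set of $\theta$ of length $2s/k$. Hence Lemmas \ref{apr} and \ref{bad} give
\begin{equation}\label{mean}
\int[\tr Q_s]_R\,d\theta\le Cs,\qquad\int[\tr\,(1-\Pi)Q_1]_R\,d\theta\le C\tau^3 .
\end{equation}
The first assertion follows, since $\sum_R\tau^3<\infty$. We will show that for almost every $\theta$ and all large $R$,
\begin{equation}\label{win}
[\tr Q_s]_R\le Cs,\qquad1/M\le s\le1 .
\end{equation}
This implies (\ref{log}). Indeed, by (\ref{mean}), the integrals over $0<s'<(\log R)^{-2}$ have summable means in $\theta$, so they tend to zero almost everywhere. By (\ref{win}) and monotonicity, the integral over $(\log R)^{-2}<s'<1/M$ is $O(M^{-1}\log\log R)=o(1)$. The rest is at most $Cs$.

\emph{Step 1. Replacing $U(\tau)$ by $V$.} Let $\psi$ be a unit eigenvector of $H_k$. We claim that
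\begin{equation}\label{zeno}
\|(U(l\tau)-V^l)\psi\|^2\le l\,\langle(1-\Pi)\psi,\psi\rangle .
\end{equation}
It is essential that the factor is $l$ rather than $l^2$. For a unit vector $\phi$ put $\phi^i=U(-\tau)V^{*i}\phi$. Then $\|\phi^{i+1}\|^2=\|\Pi\phi^i\|^2\le\langle\Pi\phi^i,\phi^i\rangle$, and so $\sum_i\langle(1-\Pi)\phi^i,\phi^i\rangle\le1$. Now (\ref{zeno}) follows by the Cauchy--Schwarz inequality from
\[
\langle(U(l\tau)-V^l)\psi,\phi\rangle=\sum_{i=0}^{l-1}\langle(1-\Pi)U(i\tau)\psi,\phi^{l-1-i}\rangle .
\]

\emph{Step 2. Reduction to correlations.} Let $1/M\le s\le 1$ and
\[
m=\lfloor1/(s\tau)\rfloor,\qquad D=\frac1\tau\int_0^\tau U(T)\,dT,\qquad\overline V=\frac1m\sum_{l=0}^{m-1}V^l .
\]
Suppose that the eigenvector $\psi$ lies in the range of $Q_s$. The average of $U(T)\psi$ over $[0,m\tau]$ equals $m^{-1}\sum_{l<m} U(l\tau)D\psi$ and has norm at least $1/2$. By (\ref{zeno}),
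\[
\tfrac12\le\|\overline VD\Pi\psi\|+2\sqrt m\,\langle(1-\Pi)\psi,\psi\rangle^{1/2}.
\]
By (\ref{loc}), $\Pi\psi=\Op(g_\theta)\psi+O(R^{-\infty})$, where $g_\theta=g\,1_{\{|p-\theta|\le\varepsilon\}}$. We square, sum over an orthonormal basis of such $\psi$, and use $\Op(g_\theta)^2\le\Op(g_\theta)$:
\[
\tr Q_s\le C\int g_\theta\|\overline VD\phi_z\|^2d_kz+Cm\tr\,(1-\Pi)Q_1+O(R^{-\infty}).
\]
By Sz.-Nagy's dilation theorem, the powers of the contraction $V$ are compressions of the powers of a unitary operator. Therefore
\[
\|\overline VD\phi_z\|^2\le\frac3m\|D\phi_z\|^2+\frac2m\sum_{l=2}^{m-1}\Big(1-\frac lm\Big)\operatorname{Re}\langle V^lD\phi_z,D\phi_z\rangle .
\]
We have $D^*D\le C(1+\tau^2X^2)^{-1}$. Summing Lemma \ref{see} over unit intervals of the spectrum of $X$, and using the integrability of $r^{-1/2}$, we get
\begin{equation}\label{Dphi}
\int g\|D\phi_z\|^2d_kz\le Ck^{d-1}/\tau,\qquad\|D\phi_z\|\le R^{-1/4+o(1)}\ \text{ for good }z .
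\end{equation}
Since $1/(m\tau)\le2s$, it follows that $[\tr Q_s]_R\le Cs+e_R(\theta)$, where
\[
e_R=\frac{CM}\tau[\tr\,(1-\Pi)Q_1]_R+C\sum_{2\le l\le M/\tau}|K_l|,\qquad
K_l=\Big[\int g_\theta\langle V^lD\phi_z,D\phi_z\rangle d_kz\Big]_R .
\]
We prove below that
\begin{equation}\label{Kl}
\int|K_l|\,d\theta\le CR^{-1/6},\qquad2\le l\le M/\tau .
\end{equation}
Then $\int e_R\,d\theta\le CM\tau^2$ by (\ref{mean}). In view of (\ref{summ}), $Me_R\to0$ almost everywhere, and (\ref{win}) follows.

\emph{Step 3. Averaging in $k$.} Insert Lemma \ref{beams} into $V^lD\phi_z$ and $D\phi_z$, omitting the exceptional times. Each vector changes by at most $\varepsilon R^{o(1)}$. The support of $g_\theta$ has volume $O(\varepsilon)$. By (\ref{Dphi}), $K_l$ changes by at most
\[
R\cdot\varepsilon\cdot\varepsilon R^{-1/4+o(1)}=R^{-0.21+o(1)} .
\]
What remains is an integral over $z$ and over $T,T'\in[0,\tau]$ of a tame number of products
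\[
\langle G_\gamma(l\tau+T),G_{\gamma'}(T')\rangle ,
\]
with tame weights that do not depend on $k$ apart from the factor $k^d$ in $d_kz$. Put
\[
z_1=z_\gamma(l\tau+T),\qquad z_2=z_{\gamma'}(T'),\qquad S=S_\gamma(l\tau+T)-S_{\gamma'}(T').
\]
The product vanishes if $z_1,z_2$ are on different sheets. Otherwise, up to $O(k^{-\infty})$, it is a Gaussian integral over $\R^d$. Its value is $c\,e^{ik\Xi}$, where $c$ and $\Xi$ do not depend on $k$, $|c|\le1$, and
\[
\operatorname{Im}\Xi\ge R^{-o(1)}|z_1-z_2|^2,\quad\Xi=S-(l\tau+T-T')(p(z)-\theta)+O(R^{o(1)}|z_1-z_2|).
\]
If $|z_1-z_2|\ge\varepsilon$, this value is $O(R^{-\infty})$. If $|\Xi|\ge\varepsilon$, its integral against $k^d\chi_0(k/R)\,dk$ is $O(R^{-\infty})$, by integration by parts. Since $|p(z)-\theta|\le\varepsilon$, we may restrict the integration to the set where
\begin{equation}\label{ret}
|z_1-z_2|+|S|\le\varepsilon_1:=R^{-0.47}.
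\end{equation}

\emph{Step 4. Returns with zero action are rare.} Fix $l\ge2$, $T'$ and both itineraries. We claim that the pairs $(z,T)$ which occur in the integral and satisfy (\ref{ret}) have measure at most $\varepsilon_1^{3/2}R^{o(1)}$.

As $T$ varies, $z_1$ moves along a short piece of one ray with speed bounded below. Hence for each $z$ the possible values of $T$ lie in an interval of length $C\varepsilon_1$. Cover the phase space by cubes of side $\varepsilon_1^{1/2}$, and take two such pairs $(z,T)$, $(\tilde z,\tilde T)$ with $z,\tilde z$ in one cube. The derivatives of $z_1,z_2$ are tame by Lemma \ref{beams}, so (\ref{ret}) gives $|T-\tilde T|\le\varepsilon_1^{1/2}R^{o(1)}$. By (\ref{act}),
\[
(l\tau+T-T')\,dp=dS-\xi_1\cdot d(x_1-x_2)-(\xi_1-\xi_2)\cdot dx_2 .
\]
Integrate along the segment which joins the two pairs. The coefficients can be frozen at one end with an error $\varepsilon_1R^{o(1)}$. After that the right side is at most $\varepsilon_1R^{o(1)}$, by (\ref{ret}) at both ends. Since $l\tau+T-T'\ge\tau$, we obtain
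\[
|p(z)-p(\tilde z)|\le\varepsilon_1R^{o(1)}.
\]
As $|\nabla p|\ge c>0$, such points fill at most the fraction $\varepsilon_1^{1/2}R^{o(1)}$ of each cube. This proves the claim.

The set (\ref{ret}) does not depend on $\theta$, and $\int g_\theta\,d\theta\le2\varepsilon$. So its contribution to $\int|K_l|\,d\theta$ is at most $R^{1+o(1)}\varepsilon\,\varepsilon_1^{3/2}=R^{-0.185+o(1)}$. This proves (\ref{Kl}). \qed

\section{Averaging along branching trajectories.}

By (\ref{rho}), $\rho_1^2-\rho_2^2$ is strictly increasing in $p$. Hence the sets $\{\rho_1=\rho_2\}\subset T^*\Gamma$ at different energies $p=\theta$ are disjoint, and only countably many of them have positive measure. We exclude these $\theta$, the critical values from Section 3, and the null set from Proposition \ref{weg}, for a countable family of intervals $\mathcal I$ whose interiors cover $\Theta$. This defines $\mathcal N$.

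Fix a remaining $\theta$ for which Assumptions \ref{A1} and \ref{A2} hold. We suppose that $\mu_2\ge q\mu_1$ on invariant sets. In the other case one replaces $J,\sigma$ by $-J,-\sigma$ below and interchanges $N^+$ and $N^-$. Let $\mu$ be the measure $dz/dp$ on the surface $\Sigma=\{p=\theta\}$ over $\cO$, and let $\Sigma^0\subset\Sigma$ be the trapped set.

Almost every point of $\Sigma\setminus\Sigma^0$ belongs to a component of $\mathcal G_t$ with the following properties: it is a tree, it avoids $\partial B_1\cup\partial B_2$, and $\beta_j^{\pm1}$ are defined at all its vertices in $B_j$. By Poincar\'e recurrence we may also assume that $\sum_{i\ge0}\ell_j(\beta_j^{\pm i}\zeta)=\infty$ at these vertices. We call such points \emph{regular}.

A path from a regular point cannot have infinitely many reflections in a finite time. Otherwise the durations of its flights would tend to zero. The ends of a short flight of type $j$ are close to $\partial B_j$, and $\partial B_1\cap\partial B_2=\emptyset$ by admissibility. So the type would eventually be constant, which contradicts the divergence of the series. By K\"onig's lemma, the hypothesis of Lemma \ref{beams}, part 2), holds at regular points for every $T_0$.

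Let $(\mathcal P_Ta)(z)=\sum_\gamma|c_\gamma|^2a(z_\gamma(T))$ be the expectation of $a$ along the random path. The flux of $\mu$ through $\Gamma$ equals $d\zeta$ for each family of incoming or outgoing rays, and the matrix of transition probabilities at a vertex is symmetric and stochastic. Hence the process preserves $\mu$, the operators $\mathcal P_T$, $T\ge0$, form a strongly continuous contraction semigroup in $L^2(\mu)$, and $\mathcal P_{-T}=\mathcal P_T^*$. Let $\bar\sigma$ be the orthogonal projection of $\sigma$ onto the fixed vectors of this semigroup. Clearly $\bar\sigma=\sigma$ on $\Sigma^0$.

\begin{lemma}
There is $c>0$ such that $3c\le\bar\sigma\le1$ almost everywhere.
\end{lemma}

\textbf{Proof.} Since $\mathcal P_T\bar\sigma=\bar\sigma$, the increment of $\bar\sigma$ along the stationary process has zero mean square. All four transitions have positive probability at almost every vertex in $B_1\cap B_2$. Therefore $\bar\sigma$ is constant on almost every component, and its sublevel sets are invariant up to null sets.

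We have $p=h_1^2$ on sheet 1 and $p=1-th_2^2$ on sheet 2, where $1-\theta=t\theta$. Hence the dilation carries $|\sigma|\mu$ to $\mu_1$ and $\mu_2$ times one and the same constant. For an invariant set $Y$ it follows that
\[
\int_Y\bar\sigma\,d\mu=\int_Y\sigma\,d\mu\ge\frac{q-1}{q+1}\int_Y|\sigma|\,d\mu\ge3c\,\mu(Y),\qquad3c=\frac{q-1}{q+1}\min(\theta,1-\theta).
\]
Take $Y=\{\bar\sigma<3c\}$. The upper bound holds because $\sigma\le1$. \qed

Let $\mathfrak m_s=\mathfrak m_s(k)$ be the number of eigenvalues below $c$ of the operator $Q_sJQ_s$ in the range of $Q_s$.

\begin{proposition}\label{qe}
$\limsup_{R\to\infty}[\mathfrak m_s]_R=o(s)$ as $s\to0$.
\end{proposition}

\textbf{Proof.} Fix $s\in(0,1]$ and $r_0>0$. Let $0\le\chi\le1$ be a smooth function with compact support in $\{r>0,\ p\in\mathcal I'\}$, equal to one where $r\ge r_0$ and $p\in\mathcal I''$. Let $\tilde\sigma$ be a smooth function with $3c\le\tilde\sigma\le1$, and put $a=\chi(\sigma-\tilde\sigma)$. Then $|a|\le2$ and
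\[
J-3c=(J-3c)(1-\Op(\chi))+\Op((\sigma-3c)\chi)\ge-2(1-\Op(\chi))+\Op(a).
\]
By the min-max principle,
\begin{equation}\label{ms}
\mathfrak m_s\le c^{-2}\|Q_s\Op(a)Q_s\|_{HS}^2+2c^{-1}\tr\,(1-\Op(\chi))Q_1 .
\end{equation}
We have $1-\Op(\chi)\le1-\Pi+\Op(g(1-\chi))$. So Proposition \ref{weg} and Lemma \ref{see} give
\begin{equation}\label{r0}
\limsup_{R\to\infty}[\tr\,(1-\Op(\chi))Q_1]_R\le C\sqrt{r_0}.
\end{equation}

Put $F_s=\hat f(X/s)=s\int f(sT)U(T)\,dT$. Since $F_s\ge Q_s$,
\begin{equation}\label{hs}
\|Q_s\Op(a)Q_s\|_{HS}^2\le\tr\big(\Op(a)F_s\Op(a)F_s\big)=\int a(z)\langle\Op(a)F_s\phi_z,F_s\phi_z\rangle\,d_kz .
\end{equation}
Write $z$ as the dilation in $\xi$ of a point $z_0\in\Sigma$, with $p(z)=\theta+E/\sqrt k$. In the coordinates $(z_0,E)$, the density of $dz$ with respect to $k^{-1/2}d\mu\,dE$ is bounded on the support of $a$ and tends to one. On this support Lemma \ref{see}, summed over unit intervals, gives
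\begin{equation}\label{maj}
\sqrt k\,\|F_s\phi_z\|^2\le C(1+E^2)^{-1}.
\end{equation}

Let $z_0$ be regular and let $E$ be fixed. We replace $U(T)\phi_z$ by $\sum G_\gamma(T)$, and $\Op(a)G_\gamma$ by $a(z_\gamma)G_\gamma$. The errors in $F_s\phi_z$ and $\Op(a)F_s\phi_z$ are $O(\varepsilon)=o(k^{-1/4})$, which is negligible by (\ref{maj}).

The component of $z_0$ is a tree, so each flight is reached from $z_0$ in at most one way, forward or backward in time. This is where Assumption \ref{A1} is used. Packets on different flights have the scalar product $O(k^{-\infty})$. On the same flight, the scalar product at times $T$ and $T'$ is $O(e^{-c'k|T-T'|^2})+O(k^{-\infty})$, and
\[
\langle G_\gamma(T+w/\sqrt k),G_\gamma(T)\rangle\to|c_\gamma|^2\exp\big(-iwE-\tfrac14|\nabla p(z_0)|^2w^2\big).
\]
Indeed, the limit is the characteristic function of $\sqrt k(H_k-\theta)$ in a Gaussian state. If $\Lambda$ is the differential of $z\mapsto z_\gamma(T)$, this state has covariance $\Lambda\Lambda^t/2k$ in the phase space. The limiting variance is thus $\frac12|\Lambda^t\nabla p(z_\gamma)|^2$, and it equals $\frac12|\nabla p(z_0)|^2$ since $p$ is conserved. Consequently,
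\[
\sqrt k\,\langle\Op(a)F_s\phi_z,F_s\phi_z\rangle\to\int e^{-iwE-|\nabla p(z_0)|^2w^2/4}dw\cdot s\int|f(T)|^2(\mathcal P_{T/s}a)(z_0)\,dT .
\]
The first factor has integral $2\pi$ in $E$. We apply dominated convergence in (\ref{hs}) on the regular set, and only the bound (\ref{maj}) on $\Sigma^0$. Together with (\ref{ms}) and (\ref{r0}), this gives
\[
\limsup_{R\to\infty}[\mathfrak m_s]_R\le Cs\Big|\int|f(T)|^2\langle\mathcal P_{T/s}a,a\rangle_{L^2(\mu)}dT\Big|+C\int_{\Sigma^0}|a|\,d\mu+C\sqrt{r_0}.
\]
The constants do not depend on $\chi$ and $\tilde\sigma$. For the middle term this is because $\Sigma^0$ can be treated by Lemma \ref{see} with its weight $r^{-1/2}$; accordingly, $d\mu$ in that term is to be read as the finite measure $r^{-1/2}d\mu$.

Let $r_0\to0$, and let $\tilde\sigma\to\bar\sigma$ almost everywhere on $\Sigma$. Then $a$ converges boundedly to $a_0=\sigma-\bar\sigma$, which vanishes on $\Sigma^0$. Only the first term survives, with $a_0$ in place of $a$. Since $a_0$ is orthogonal to the fixed vectors, the integral in this term tends to zero as $s\to0$ by the mean ergodic theorem. \qed

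\section{$s$-numbers and the proof of Theorem \ref{T}.}

Fix $s,\eta\in(0,1)$, and put $s_*=cs/4$ and $y=s_*/9$. For a given large $k$, consider all the crossings $k_i$ with $|k_i-k|\le y$ and $\theta_j'(k_i)<0$. Let $m=m(k)$ be their number, and let $\mathcal L$ be the span of their eigenvectors $\psi_i$.

The equations $(\mathcal B+k_i^2J)\psi_i=0$ and the symmetry of $\mathcal B$ show that eigenvectors with different $k_i$ are $J$-orthogonal. For equal $k_i$ we have (\ref{HF}). Thus $\dim\mathcal L=m$, and the form $\langle J\psi,\psi\rangle$ is negative definite on $\mathcal L$.

Define an operator $Z$ in $\mathcal L$ by $Z\psi_i=k^{-1}(k^2-k_i^2)\psi_i$. Then
\begin{equation}\label{XZ}
X\psi=JZ\psi,\qquad\|X\psi\|\le\|Z\psi\|,\qquad\psi\in\mathcal L .
\end{equation}
The eigenvalues of $Z$ do not exceed $3y=s_*/3$ in modulus. Let $s_1,\dots,s_m$ be the $s$-numbers of $Z$ with respect to the norm of $\mathcal H$. Their product is $|\det Z|\le(s_*/3)^m$. Hence
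\begin{equation}\label{det}
m\le\sum_{i=1}^m\log\frac{s_*}{s_i}\le\int_0^{s_*}\#\{i:s_i\le s'\}\,\frac{ds'}{s'} .
\end{equation}

We estimate the integrand in two ways. Let $\mathcal L'$ be the span of the singular vectors with $s_i\le s'$, where $s'\le s_*$. By (\ref{XZ}), $\|X\psi\|\le s'\|\psi\|$ on $\mathcal L'$. Therefore $Q_{s'}$ is injective on $\mathcal L'$, and
\[
\dim\mathcal L'\le\tr Q_{s'}.
\]
We also have $\dim\mathcal L'\le\mathfrak m_s$. Otherwise $\mathcal L'$ would contain a unit vector $\psi$ orthogonal to the $\mathfrak m_s$ eigenvectors of $Q_sJQ_s$ with eigenvalues below $c$. For this vector $\|(1-Q_s)\psi\|\le s_*/s=c/4$, and so
\[
\langle J\psi,\psi\rangle\ge\langle JQ_s\psi,Q_s\psi\rangle-c/2\ge c(1-c^2/16)-c/2>0,
\]
which is impossible in $\mathcal L$.

We use the first bound in (\ref{det}) for $s'\le\eta s$ and the second for $s'>\eta s$:
\[
m(k)\le\mathfrak m_s\log\frac1\eta+\int_0^{\eta s}\tr Q_{s'}\,\frac{ds'}{s'} .
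\]
Each negative crossing in $(R,2R]$ is counted in $m(k)$ on a subinterval of $[R,2R]$ of length at least $y=cs/36$. Hence Propositions \ref{weg} and \ref{qe} give
\[
\limsup_{R\to\infty}\frac{N^-(2R,\theta)-N^-(R,\theta)}{R^d}\le\frac{36}{cs}\Big(o(s)\log\frac1\eta+C\eta s\Big).
\]
Let first $s\to0$ and then $\eta\to0$. We find that the left side is zero. Summation over the powers of two yields $N^-(K,\theta)=o(K^d)$. Together with the semisimplicity proved in Section 3, this is statement 2) of the theorem. Finally, by (\ref{sum}) and Lemma \ref{signed},
\[
N_t(\theta K^2)=(N^+-N^-)+2N^-+O(1)=(\alpha_2-\alpha_1)(\theta K^2)^{d/2}+o(K^d),
\]
which is (\ref{main}). \qed

\end{document}
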